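\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title{Chords and the universal generation of 1-cycles on cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shen's theorem that lines universally generate the Chow group of 1-cycles on a smooth cubic hypersurface. It rests on one Chern class identity for a family of chords, applied first to tangent lines and then to secant lines. The birational geometry of the Hilbert square of the cubic is not used. We also give a direct derivation of Shen's special decomposition of the diagonal in dimensions $3$ and $4$.
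\end{abstract}

\maketitle

\section{Introduction}

A line through two points of a cubic hypersurface either lies on the cubic or meets it in one further point. Moving the two points produces relations among algebraic cycles, in which the lines on the cubic appear as a correction term.

Over an algebraically closed field, the Chow group of 1-cycles on a smooth cubic is generated by lines. Paranjape \cite{par} treated cubics of dimension at least five, and Shen \cite{relation} used secant lines to give a proof in every dimension at least three. Other arguments are due to Mboro \cite{mboro} and Colliot-Th\'el\`ene \cite{ct}. For rationality questions one needs the statement over function fields as well. Shen \cite{shen} established it over all fields, and the purpose of this paper is to simplify that proof.

\subsection{Main results}
Let $X\subset\PP^{d+1}_K$ be a smooth cubic hypersurface of dimension $d\geq3$ over a field $K$, with hyperplane class $h$. Write $F$ for its variety of lines, which is smooth and projective of dimension $2d-4$ by \cite{ak}. The universal line $P\subset F\times X$ has projections $p:P\to F$ and $q:P\to X$, and we put $P_*=q_*p^*$ and $P^*=p_*q^*$.

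\begin{thm}[{Shen \cite[Theorem 1.7]{shen}}]\label{thm main}
If $F$ has a $0$-cycle of degree one, then
\[
P_*:\CH_0(F_L)\longrightarrow\CH_1(X_L)
\]
is surjective for every field extension $L\supset K$.
\end{thm}

We prove the more precise Theorem \ref{thm generation}, which contains all three parts of \cite[Theorem 4.1]{shen}. There is no restriction on $K$.

The principal application in \cite{shen} concerns complex cubics with a \emph{Chow-theoretical decomposition of the diagonal}. This means that $\Delta_X-X\times x$, for a point $x\in X$, is rationally equivalent to a cycle supported on $W\times X$ with $W\subset X$ a divisor. A cycle on a self-product is called \emph{symmetric} if it is invariant under the exchange of the factors.

\begin{thm}[{Shen \cite[Theorems 1.3 and 5.1]{shen}}]\label{thm diagonal}
Let $K=\C$ and $d\in\{3,4\}$, and suppose that $X$ has a Chow-theoretical decomposition of the diagonal. Then there is a symmetric $(d-2)$-cycle $\theta$ on $F\times F$ such that, in $\CH_d(X\times X)$,
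\[
\Delta_X-X\times x-x\times X-(P\times P)_*\theta=
\begin{cases}
\gamma\times h+h\times\gamma&\text{if }d=3,\\
\Sigma&\text{if }d=4.
\end{cases}
\]
Here $\gamma\in\CH_1(X)$, and $\Sigma$ comes from a symmetric element of $\CH^2(X)\otimes\CH^2(X)$. If $d=4$ and the group of integral Hodge classes in $\HH^4(X,\Z)$ is $\Z h^2$, as it is for very general $X$, one can take $\Sigma=0$.
\end{thm}

\subsection{Families of chords}
The proof of Theorem \ref{thm main} in \cite{shen} starts from the Galkin--Shinder map \cite{gs}, a birational map from $X^{[2]}$ to a projective bundle over $X$. It uses Voisin's resolution of this map by a common smooth blow-up \cite[Proposition 2.9]{voisin}, finds the class of the exceptional divisor by a canonical bundle computation, and carries cycles through the resulting diagram. Lyu \cite{lyu} follows the same method to treat cycles of higher dimension, assuming that $X$ has a 1-cycle of degree one.

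We replace all of this by the following observation. On the total space of a family of chords, the cubic cuts out the divisor $D$ of marked points and a residual divisor $R$. There is an explicit divisor class $\nu$ whose restriction to $R$ has a section vanishing exactly on the chords contained in $X$. Hence $\nu\cdot R$ is a sum of lines, while $\nu\cdot(D+R)$ comes from projective space. This determines $\nu\cdot D$ modulo lines (Lemma \ref{lem chords}). Tangent lines then give the coefficient $6$, and the secant lines of a curve of degree $e$ give the odd coefficient $2e-3$. The tangent lines also show that $h^{d-1}$ is a sum of lines.

The closest earlier argument is in \cite[\S\S3--4]{relation}. The coefficient $2e-3$, the residual surface, and the rank two bundle with a section vanishing at the secant lines all come from there. In that paper the field is algebraically closed, and the calculation takes place on a smooth residual surface attached to a curve in good position. Our point is that a localized Chern class gives the relation for an arbitrary family, with no smoothness or position hypothesis. The use of tangent lines to obtain even multiples is classical; see \cite[\S1]{mboro}.

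For Theorem \ref{thm diagonal} we use the spreading argument of Bloch--Srinivas \cite{bs} and the device, used in \cite{voisin,shen}, of composing a decomposition with its transpose. We work modulo rational equivalence throughout. This removes from the fourfold case the integral Hodge conjecture, the integral cohomology of $X^{[2]}$ and the nilpotence theorem, all of which enter in \cite{shen}.

\subsection{Convention and Notation}
Projective bundles parametrize one-dimensional subspaces. A \emph{curve} is a closed subscheme of pure dimension one. Statements of \cite{shen} are numbered as in the arXiv version.

Let $s$ be any section of a vector bundle $\mathcal V$ of rank $r$ on a scheme $Y$, with zero scheme $Z$. Refined pull-back along the zero section gives a map $s^!:\CH_k(Y)\to\CH_{k-r}(Z)$. We use the following standard properties from \cite{fulton}.
\begin{enumerate}[(G1)]
\item The map $s^!$ is compatible with flat pull-back, proper push-forward and Chern classes, and its composition with $\CH_{k-r}(Z)\to\CH_{k-r}(Y)$ is multiplication by $c_r(\mathcal V)$ (Theorem 6.2, Propositions 6.3 and 14.1).
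\item For sections of line bundles, $s^!$ is intersection with a pseudo-divisor, and $(s_1s_2)^!=s_1^!+s_2^!$ in the Chow group of the zero scheme of $s_1s_2$ (Proposition 2.3).
\item Let $0\to N\to\mathcal V\to M\to0$ be an exact sequence of vector bundles, let $s'$ be the image of $s$ in $M$, and let $s''$ be the section of $N$ induced by $s$ on the zero scheme of $s'$. Then $s^!=(s'')^!(s')^!$ (Theorem 6.5, applied to the total spaces $Y\subset N\subset\mathcal V$).
\end{enumerate}

\section{Universal generation of 1-cycles on cubic hypersurfaces}

In this section $K$ is any field. Put $\Lambda=P_*\CH_0(F)\subset\CH_1(X)$, and write $\equiv$ for congruence modulo $\Lambda$.

\begin{thm}\label{thm generation}
Let $X$ be a smooth cubic hypersurface of dimension $d\geq3$ over $K$.
\begin{enumerate}[(i)]
\item We have $3\,\CH_1(X)\subset\Lambda+\Z h^{d-1}$.
\item If $X$ has a $1$-cycle of degree prime to $3$, then $P_*:\CH_0(F_L)\to\CH_1(X_L)$ is surjective for every field extension $L\supset K$.
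\end{enumerate}
\end{thm}

Since $P_*$ sends a 0-cycle of degree one to a 1-cycle of degree one, (ii) implies Theorem \ref{thm main}. We shall deduce Theorem \ref{thm generation} from two relations.

\begin{prop}\label{prop relations}
The following hold in $\CH_1(X)$.
\begin{enumerate}[(i)]
\item If $\gamma$ is a $1$-cycle of degree $e$, then $2e\,h^{d-1}\equiv0$ and $6\gamma\equiv e\,h^{d-1}$.
\item If $C\subset X$ is a geometrically reduced curve of degree $e$, possibly reducible, then
\[
(2e-3)[C]\in\Lambda+\Z h^{d-1}.
\]
\end{enumerate}
\end{prop}

The next lemma is a standard linkage argument, needed only over imperfect fields.

\begin{lem}\label{lem reduced}
The group $\CH_1(X)$ is generated by $h^{d-1}$ and the classes of integral curves that are geometrically reduced.
\end{lem}

\begin{proof}
Over a perfect field every integral curve is geometrically reduced, so we may assume that $K$ is infinite. Let $C\subset X$ be an integral curve, and choose forms of degree $m-1$ that generate its ideal sheaf. Their products with linear forms span a linear system of degree $m$ which generates the ideal sheaf of $C$ and embeds $X\setminus C$ in a projective space. By Bertini's theorem, $d-1$ general members cut $X\setminus C$ in a smooth curve, possibly empty. They also generate the maximal ideal of $\calO_{X,C}$, because this local ring is regular of dimension $d-1$. Thus $[C]=m^{d-1}h^{d-1}-[C']$, where every component of $C'$ is generically smooth, hence geometrically reduced.
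\end{proof}

\begin{proof}[Proof of Theorem \ref{thm generation}, assuming Proposition \ref{prop relations}]
Let $A=\CH_1(X)/(\Lambda+\Z h^{d-1})$. The first relation gives $6A=0$. By the second, each generator in Lemma \ref{lem reduced} is killed in $A$ by an odd integer. So $3A=0$, which is (i).

The hypothesis of (ii) persists under field extension, so it is enough to take $L=K$. As $3A=0$, the second relation shows that a geometrically reduced curve of degree prime to $3$ has class zero in $A$. Since $\deg h^{d-1}=3$, one of the curves in Lemma \ref{lem reduced}, say $C_0$, has degree $e_0$ prime to $3$. If $C$ is one of those curves and its degree is divisible by $3$, then $C\cup C_0$ and $C_0$ both have degree prime to $3$. Hence $[C]=[C\cup C_0]-[C_0]$ is zero in $A$ too, and $A=0$.

Finally, Proposition \ref{prop relations} (i) gives $3h^{d-1}\equiv0$ for $\gamma=h^{d-1}$, and $2e_0h^{d-1}\equiv0$ for $\gamma=C_0$. Therefore $h^{d-1}\in\Lambda$.
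\end{proof}

Both relations are instances of one identity, which we now set up.

\begin{defn}
A \emph{family of chords} over a $K$-scheme $B$ consists of a rank two subbundle $E\subset\calO_B^{d+2}$, with associated family of lines
\[
B\xleftarrow{\ \pi\ }Q=\PP(E)\xrightarrow{\ u\ }\PP^{d+1},
\]
and an effective Cartier divisor $D\subset Q$, finite and flat of degree two over $B$, such that $u|_D$ factors through $X$. We denote the resulting maps by $\pi_D:D\to B$ and $v:D\to X$, and set
\[
H=c_1(u^*\calO(1)),\qquad g=c_1(E^\vee),\qquad \nu=H+g-D\in\Pic(Q).
\]
Pull-backs of divisor classes are left out of the notation.
\end{defn}

Suppose that $D=D_1+D_2$, where the $D_i$ are sections of $\pi$ given by morphisms $x_i:B\to X$, and put $h_i=x_i^*h$. The section $D_i$ is the zero scheme of $\calO(-H)\to E/x_i^*\calO(-1)$, so its class is $H-g+h_i$. In this case, therefore,
\begin{equation}\label{eq split}
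\nu=3g-h_1-h_2-H,\qquad \nu|_{D_1}=3g-2h_1-h_2.
\end{equation}

\begin{lem}\label{lem chords}
For every family of chords over a projective $K$-scheme $B$ and every $b\in\CH_2(B)$,
\[
v_*(\nu\cdot\pi_D^*b)\equiv\deg(H^2\cdot\nu\cdot\pi^*b)\,h^{d-1}.
\]
\end{lem}

\begin{proof}
Let $f$ be the equation of $X$ and $s_D$ that of $D$. Then $u^*f=s_D\,s$ for a section $s$ of $M=\calO(3H-D)$. Let $R$ be the zero scheme of $s$. The bundle $M$ has degree one on the fibres of $\pi$, so $M=\calO(H+a)$ with $a\in\Pic(B)$. Hence $\mathcal V=\pi_*M=E^\vee(a)$ has rank two, and evaluation gives an exact sequence
\[
0\longrightarrow N\longrightarrow\pi^*\mathcal V\longrightarrow M\longrightarrow0,\qquad c_1(N)=(g+2a)-(H+a)=\nu,
\]
where the last equality uses $a=2H-D$.

View $s$ as a section $\bar s$ of $\mathcal V$, let $Z\subset B$ be its zero scheme, and put $z=\bar s^{\,!}b\in\CH_0(Z)$. The section $\pi^*\bar s$ maps to $s$, so on $R$ it is a section of $N$. By (G1) and (G3),
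\[
\nu\cdot s^!\pi^*b=(\pi^*\bar s)^!\pi^*b=\pi^*z\qquad\text{in }\CH_1(R).
\]
Since $s_D^!\pi^*b=\pi_D^*b$, property (G2) now gives
\[
(u^*f)^!(\nu\cdot\pi^*b)=\nu\cdot\pi_D^*b+\pi^*z\qquad\text{in }\CH_1(u^{-1}X).
\]
Push this equality forward to $X$. The class $u_*(\nu\cdot\pi^*b)$ is $\deg(H^2\cdot\nu\cdot\pi^*b)$ times the class of a plane, so the left side becomes the same multiple of $h^{d-1}$. On the right side, $u^*f$ vanishes on $\pi^{-1}(Z)$. The family of lines over $Z$ is thus pulled back from $P$ by a morphism $\phi:Z\to F$, and $\pi^*z$ pushes forward to $P_*\phi_*z\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop relations}]
(i) \emph{Tangent lines.} Let $t:B=\PP(T_X(-1))\to X$ be the space of pairs consisting of a point of $X$ and a tangent line at that point. These lines form a family of chords, with $D$ equal to twice the section $D_1$ given by $t$. The tautological subbundle of $t^*T_X(-1)$ is $E/t^*\calO(-1)$. If $\xi$ is the class of its dual, then $E^\vee$ has Chern roots $h$ and $\xi$. Thus $g=h+\xi$, and \eqref{eq split} gives $\nu=3\xi+h-H$ and $\nu|_{D_1}=3\xi$. Moreover,
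\[
\pi_*(H^2\cdot\nu)=(3\xi+h)(h+\xi)-(h^2+h\xi+\xi^2)=2\xi^2+3h\xi .
\]
As $D=2D_1$, Lemma \ref{lem chords} reads
\[
6\,t_*(\xi\cdot b)\equiv\deg\big((2\xi^2+3h\xi)\cdot b\big)\,h^{d-1},\qquad b\in\CH_2(B).
\]
The bundle $T_X(-1)$ has rank $d$ and first Chern class $-h$, so $t_*\xi^{d-2}=0$, $t_*\xi^{d-1}=1$ and $t_*\xi^d=h$. Taking $b=\xi^{d-3}\cdot t^*(h\cdot\gamma)$, we get $0\equiv2e\,h^{d-1}$. Taking $b=\xi^{d-2}\cdot t^*\gamma$, we get $6\gamma\equiv5e\,h^{d-1}\equiv e\,h^{d-1}$.

(ii) \emph{Secant lines.} In the Hilbert scheme of length two subschemes of $C$, let $B$ be the closure of the locus of pairs of distinct points, and let $D\subset B\times C$ be the universal subscheme. Every subscheme of length two spans a line, so we obtain a family of chords. The scheme $D$ is flat over $B$, and hence contains $(C\times C)\setminus\Delta_C$ as a dense open subscheme. On this open subscheme $v$ is the first projection. Lemma \ref{lem chords}, with $b=[B]$, gives
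\[
v_*(\nu\cdot[D])\in\Lambda+\Z h^{d-1}.
\]
The coefficient in $v_*(\nu\cdot[D])$ of a component of $C$ with generic point $\eta$ is the degree of $\nu$ on the fibre $D_\eta$. It remains to show that this degree is $2e-3$.

Let $k$ be the residue field of $\eta$ and $x\in C(k)$ the tautological point. Because $C$ is geometrically reduced, $x$ is a smooth point of $C_k$. Hence $y\mapsto x+y$ is a morphism $C_k\to B$. Marking the point $x$ lifts it to a morphism $C_k\to D_\eta$, which identifies $C_k\setminus\{x\}$ with a dense open subscheme of $D_\eta$. We may therefore compute the degree on $C_k$.

The family of chords pulled back to $C_k$ has the two sections $x_1(y)=x$ and $x_2(y)=y$, and our lift is the first of them. Clearly $\deg h_1=0$ and $\deg h_2=e$. The map $y\mapsto\overline{xy}$ is projection from the smooth point $x$, so $g$ is the class of $\calO_{C_k}(1)(-x)$ and has degree $e-1$. By \eqref{eq split}, the degree we want is $3(e-1)-e=2e-3$.
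\end{proof}

\section{Cubic hypersurfaces of small dimensions}

We now take $K=\C$ and $d\in\{3,4\}$, and deduce Theorem \ref{thm diagonal}. A class on $Y\times Y'$ is regarded as a correspondence from $Y$ to $Y'$. It is \emph{decomposable} if it is a sum of exterior products. We use the Grothendieck--Lefschetz theorem, which gives $\Pic(X_L)=\Z h$ for all $L\supset\C$. For $d=4$ we also use $\HH^1(F,\calO_F)=0$, see \cite{bd}. This implies that $\Pic(F_L)=\Pic(F)$, and that this group injects into $\HH^2(F,\Z)$.

\begin{lem}\label{lem factor}
If $X$ has a Chow-theoretical decomposition of the diagonal, then
\[
\Delta_X=P\circ T+N\qquad\text{in }\CH_d(X\times X),
\]
with $T\in\CH_{d-1}(X\times F)$ and $N$ decomposable.
\end{lem}

\begin{proof}
Let $Z$ be a $d$-cycle supported on $W\times X$, where $\dim W\leq d-r$. For each component $W_j$ of dimension $d-r$, it restricts to a class $z_j\in\CH_r(X_{\C(W_j)})$. If we subtract from $Z$ a cycle on $W\times X$ with the same restrictions, the localization sequence allows us to lower the dimension bound on $W$ by one.

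We start with $Z=\Delta_X-X\times x$ and $r=1$. Since $F(\C)\neq\emptyset$, Theorem \ref{thm main} gives $z_j=P_*\mathfrak a_j$ for $0$-cycles $\mathfrak a_j$ on $F_{\C(W_j)}$. Let $T$ be the sum of their closures in $X\times F$. Then
\begin{equation}\label{eq partial}
\Delta_X=X\times x+P\circ T+Z',
\end{equation}
where $Z'$ is supported on $W'\times X$ and $\dim W'\leq d-2$.

We claim that $\CH_r(X)\to\CH_r(X_L)$ is surjective for all $r\geq2$ and all $L\supset\C$. Only the case $d=4$, $r=2$ needs an argument. For $\alpha\in\CH^2(X_L)$, equation \eqref{eq partial} gives $\alpha=T^*P^*\alpha+Z'^*\alpha$. The class $P^*\alpha$ lies in $\Pic(F_L)=\Pic(F)$, and $Z'^*\alpha$ is a combination of two-dimensional components of $W'_L$. Both terms are therefore defined over $\C$, as claimed.

For $r=2,\dots,d$ in turn, we can now subtract cycles of the form $\sum_jW_j\times z_j$ with $z_j\in\CH_r(X)$. After the last step nothing is left, so $Z'$ is decomposable.
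\end{proof}

\begin{proof}[Proof of Theorem \ref{thm diagonal}]
Compose the identity $P\circ T=\Delta_X-N$ with its transpose. This gives
\[
\Delta_X=(P\times P)_*\theta+\big(N+{}^tN-N\circ{}^tN\big),\qquad\theta=T\circ{}^tT\in\CH_{d-2}(F\times F).
\]
If $N=\sum a_i\times b_i$, then $N\circ{}^tN=\sum\deg(a_i\cdot a_j)\,b_i\times b_j$. So the term in parentheses comes from a symmetric element of $\bigoplus_r\CH_r(X)\otimes\CH_{d-r}(X)$. Using $\CH_0(X)=\Z x$ and $\Pic(X)=\Z h$, we obtain
\begin{equation}\label{eq symmetric}
\Delta_X=(P\times P)_*\theta+n(X\times x+x\times X)+\gamma\times h+h\times\gamma+\Sigma,
\end{equation}
where $\Sigma$ is absent for $d=3$. The first term acts on $\CH_0(X)$ through $\CH_{-1}(F)=0$, so letting both sides act on $x$ shows that $n=1$.

Next we represent $\theta$ by a symmetric cycle, by the descent argument of \cite[Lemma 3.4]{shen}. Put $Y=X\times F$. Then $\theta$ is the push-forward of the intersection product of two symmetric cycles on $Y\times Y$, namely $T\times T$ and $\Delta_X\times F\times F$. On $U=(Y\times Y)\setminus\Delta_Y$ the involution is free, so both cycles descend to the smooth quotient of $U$. Intersect them there, pull back a representative, and take its closure in $Y\times Y$. The result is a symmetric cycle that differs from the product by a class supported on $\Delta_Y$. Every cycle on $\Delta_Y$ is symmetric, so the product and its push-forward $\theta$ have symmetric representatives. This completes the case $d=3$.

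Let $d=4$, and let $g$ and $c$ be the Chern classes of the dual tautological bundle on $F$. We have $P^*h^2=g$, $P^*h^3=g^2-c$ and $P^*h^4=g^3-2gc$. Schubert calculus, with $[F]=9c(2g^2+c)$ in the Grassmannian, gives
\[
g^4=108,\qquad g^2c=45,\qquad c^2=27.
\]
The class of a line $l\subset X$ is numerically $h^3/3$. Pairing with $h^3$, we find $P_*c=6h$ and $P_*P^*l=5h$. Thus $h=P_*\tau$ for some $\tau\in\CH_2(F)$. Also $\gamma=P_*\mathfrak a$ by Theorem \ref{thm main}. Adding $\mathfrak a\times\tau+\tau\times\mathfrak a$ to $\theta$ removes $\gamma\times h+h\times\gamma$ from \eqref{eq symmetric}.

Finally, suppose that the integral Hodge classes in $\HH^4(X,\Z)$ are the multiples of $h^2$. If $\alpha\in\CH^2(X)$ is homologically trivial, then $P^*\alpha=0$ and $N^*\alpha=0$, so $\alpha=0$ by Lemma \ref{lem factor}. Hence $\CH^2(X)=\Z h^2$ and $\Sigma=m\,h^2\times h^2$ for some integer $m$. Pairing with $h^2$ gives $P_*(gc)=15h^2$ and $P_*P^*x=2h^2$, so $h^2=P_*\tau'$ for some $\tau'\in\CH_1(F)$. Adding $m\,\tau'\times\tau'$ to $\theta$ removes $\Sigma$.
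\end{proof}

\end{document}
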